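# A Short Proof of the Stackelberg Bound for Routing Flow over Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

When selfish users route flow over time, queues form, and the last user may arrive later than under central control. Bhaskar, Fleischer and Anshelevich showed that a network manager who lowers edge capacities can keep this loss within a factor of $\mathrm e/(\mathrm e-1)$. We give a short proof of their theorem, starting from the definition of equilibrium. It rests on one inequality about a single edge, whose right side telescopes when summed over the network. The proof also shows that the manager need only lower the capacities of the edges leaving the source.

## 1 Introduction

Users of a congested network choose routes for their own benefit, and the result is usually worse than what a planner could achieve. The *price of anarchy* is the largest factor by which it can be worse.

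In a *temporal routing game*, a fixed amount of flow enters a network at a constant rate and takes time to cross each edge. Flow that exceeds an edge's capacity waits in a first-in, first-out queue. Each infinitesimal player wants to reach the sink as early as possible. The *time price of anarchy* compares the arrival time of the last player with the completion time of a quickest flow.

A quickest flow is obtained by repeating a static flow $\hat f$ over time. Bhaskar, Fleischer and Anshelevich [1] proved that the time price of anarchy is $\mathrm e/(\mathrm e-1)$ if $\hat f$ saturates the network. This gives a *Stackelberg strategy* for any network: a leader lowers the capacities to $\hat f$ before the players choose their routes.

**Our Contribution.** We reprove the results of [1].

- We prove the bound of $\mathrm e/(\mathrm e-1)$ for every equilibrium, and check that it is tight. The Stackelberg strategy and the bound of $2\mathrm e/(\mathrm e-1)$ for total delay follow.
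- We show that the leader need only act on the edges leaving the source, and need not change the rate at which flow enters. We have not seen this stated before.

The key step is the following inequality, in which $l_v(\theta)$ is the earliest arrival time at $v$ of a player starting at time $\theta$.

- The queue that successive players find on an edge $(v,w)$ grows at a rate of at most the flow they send on it times $\ln l_w'-\ln l_v'$.

The only outside result in the proof is the Ford–Fulkerson formula for optimal flows over time.

**Related Work.** The queueing model goes back to Vickrey [10]. Koch and Skutella [9] characterized its equilibria by *thin flows*, called rate flows in [1]. Cominetti, Correa and Larré [3] developed this theory further.

The proof in [1] splits the equilibrium into phases, describes each by a thin flow, and rearranges the event times to isolate one phase. It then decomposes the thin flow into paths and solves an optimization problem on each path. This is where the logarithm first appears [1, Lemma 18]. Israel and Sering [8] observe that the argument presumes finitely many phases, and that its logarithmic estimate is derived only when the rate into the sink is at most the inflow rate. They extend it to infinitely many phases and to spillback.

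The closest work, and the simplest earlier proof we know, is that of Correa, Cristi and Oosterwijk [5], who proved case (a) of Theorem 4 below. As we recall it, their proof charges the gap between equilibrium and optimum to the queues seen by the last player, and bounds these queues using thin flows and path decompositions. We keep their plan, and claim novelty neither for it nor for the logarithm. The total queue also appears in the potential function of Cominetti, Correa and Olver [4].

Our simplification is to treat $\ln l_v'$ as a vertex potential, so that all the work takes place on one edge. We then need no thin flow theorem, no phases, no path decomposition of either flow, and no condition on the rate into the sink. Whether the bound holds without any leader is a separate question that we do not settle. It would follow from the monotonicity conjecture of [5], which Chen, Deng and Wang [2] prove for a class of series-parallel networks.

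## 2 Model, Notation and Definitions

The network is a directed acyclic graph $G=(V,E)$, possibly with parallel edges, with source $s$ and sink $t$. Edge $e$ has capacity $c_e>0$ and delay $d_e\ge0$. Edges of capacity zero and vertices on no $s$-$t$ path carry no flow, and we delete them. An amount $M>0$ of flow enters at $s$ at rate $c_0>0$, so the last player starts at time $\theta^*:=M/c_0$. An upright $\mathrm e$ denotes Euler's number.

**Static Flows.** A static flow is a vector $f\in\mathbb R_+^E$ that is conserved at every vertex other than $s$ and $t$. Its value $|f|$ is the amount leaving $s$. It is *feasible* if $f\le c$ and $|f|\le c_0$. For any numbers $(\pi_v)_{v\in V}$, conservation gives

$$\sum_{e=(v,w)} f_e\,(\pi_w-\pi_v)=|f|\,(\pi_t-\pi_s). \tag{1}$$

**Flows over Time.** A flow over time has nonnegative measurable rates $f_e^+(\tau)$ into and $f_e^-(\tau)$ out of each edge, which vanish for $\tau<0$. We write $F_e^\pm(\tau)=\int_0^\tau f_e^\pm$. Flow leaves $s$ at rate at most $c_0$ and is conserved at every vertex other than $s$ and $t$. On each edge, $f_e^-\le c_e$, and the *queue*

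$$z_e(\tau):=F_e^+(\tau)-F_e^-(\tau+d_e)$$

is nonnegative. The *completion time* is the time by which $M$ units have reached $t$.

**Optimal Flows over Time.** Write $d\cdot f=\sum_e d_ef_e$. We use the following classical result, in which the bound $c_0$ is treated as an extra edge into $s$.

**Theorem 1** (Ford and Fulkerson [7]; see [6] for continuous time). *The largest amount that a flow over time can deliver to $t$ by time $T\ge 0$, with or without waiting, is the maximum of $T|f|-d\cdot f$ over feasible static flows $f$.*

The least possible completion time $\hat T$ is therefore the minimum of $(M+d\cdot f)/|f|$ over nonzero feasible $f$. A minimizer $\hat f$ is called the static flow *underlying* a quickest flow. It solves a linear-fractional program, so it can be computed in polynomial time, and it satisfies

$$d\cdot\hat f=|\hat f|\,\hat T-M. \tag{2}$$

As in [1], $\hat f$ *saturates every edge* if $\hat f=c$ and $|\hat f|=c_0$.

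**Equilibrium Flow.** Queues *operate at capacity* if $f_e^-(\tau+d_e)=c_e$ whenever $z_e(\tau)>0$. A queue of size $z_e(\tau)$ cannot empty in less than $z_e(\tau)/c_e$ time, and is served at rate $c_e$ until then. So flow entering at time $\tau$ waits exactly $z_e(\tau)/c_e$, and

$$F_e^-\big(\tau+d_e+z_e(\tau)/c_e\big)=F_e^+(\tau). \tag{3}$$

The earliest arrival times, or *labels*, are $l_s(\theta)=\theta$ and

$$l_w(\theta)=\min_{e=(v,w)}\big\{\,l_v(\theta)+d_e+z_e(l_v(\theta))/c_e\,\big\}.$$

An edge is *active* at $\theta$ if it attains this minimum.

**Definition 2.** *A flow over time is an equilibrium flow if*

*(i) flow leaves $s$ at rate $c_0$ during $[0,\theta^*]$ and at rate $0$ afterwards,*

*(ii) $f_e^+(l_v(\theta))=0$ whenever $e=(v,w)$ is not active at $\theta$, and*

*(iii) queues operate at capacity.*

Conditions on rates may fail on a null set of times $\tau$. Equilibria exist [3, 9].

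**Price of Anarchy.** Let $EQ$ be the completion time of an equilibrium flow. The time price of anarchy of a class of games is the supremum of $EQ/\hat T$ over its games and their equilibria. The *total delay* of a flow over time is the integral of the arrival times at $t$ of its $M$ units.

## 3 The Structure of Equilibria

Fix an equilibrium flow. All rates are at most $c_0+\sum_e c_e$, so $F_e^\pm$ and $z_e$ are Lipschitz. Since $f_e^-\le c_e$, the function $\tau+z_e(\tau)/c_e$ is nondecreasing. By induction in topological order, every label is Lipschitz and nondecreasing.

For $e=(v,w)$, define the Lipschitz functions

$$x_e(\theta):=F_e^+(l_v(\theta)),\qquad y_e(\theta):=z_e(l_v(\theta))=x_e(\theta)-F_e^-(l_v(\theta)+d_e).$$

These are the flow that has entered $e$ ahead of player $\theta$, and the queue that this player would find there. By the definition of the labels,

$$c_e\,(l_w-l_v-d_e)\le y_e,\quad\text{with equality exactly when $e$ is active.} \tag{4}$$

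By (ii), $x_e$ is constant on any interval on which $e$ is inactive.

We need one known fact, due to Koch and Skutella [9], and include its proof.

**Lemma 3.** *For $\theta\in[0,\theta^*]$ and every edge $e=(v,w)$, we have $x_e(\theta)=F_e^-(l_w(\theta))$. The vector $x(\theta)$ is a static flow of value $c_0\theta$, and $x(0)=0$.*

*Proof.* By (3), $F_e^-(l_w(\theta))\le x_e(\theta)$, with equality if $e$ is active. So by conservation, $x(\theta)$ has no more outflow than inflow at any vertex other than $s$ and $t$. As $G$ is acyclic and $x(0)$ vanishes on the edges leaving $s$, we get $x(0)=0$.

Let $\theta_0$ be the last time in $[0,\theta]$ at which $e$ is active, or $0$ if there is none. Then

$$x_e(\theta)=x_e(\theta_0)=F_e^-(l_w(\theta_0))\le F_e^-(l_w(\theta)),$$

which proves the equality. Conservation and (i) now show that $x(\theta)$ is a static flow of value $c_0\theta$. □

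In particular $y_e(0)=0$, and all $M$ units have reached $t$ by time $L:=l_t(\theta^*)$. Thus $EQ\le L$.

## 4 A Stackelberg Strategy for the Time Price of Anarchy

The main theorem is as follows. Its proof is in Section 6.

**Theorem 4.** *Suppose that (a) $|\hat f|=c_0$, or (b) $\hat f_e=c_e$ on every edge leaving $s$. Then every equilibrium flow satisfies*

$$EQ\le\frac{\mathrm e}{\mathrm e-1}\,\hat T .$$

A game in which $\hat f$ saturates every edge falls under (a). Appendix A shows that the constant cannot be lowered for such games, so their time price of anarchy is exactly $\mathrm e/(\mathrm e-1)$. This is Theorem 6 of [1].

Case (b) is needed only for a leader who cannot change $c_0$, since lowering the capacities to $\hat f$ does not by itself give $|\hat f|=c_0$.

**Theorem 5.** *In any temporal routing game, the leader can compute in polynomial time capacities $c'\le c$ under which every equilibrium flow completes by time $\hat T\,\mathrm e/(\mathrm e-1)$, where $\hat T$ refers to the original game.*

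*Proof.* Compute $\hat f$ and set $c'_e=\hat f_e$, either on all edges as in [1], or only on the edges leaving $s$. The set of feasible static flows shrinks but still contains $\hat f$. So $\hat f$ still underlies a quickest flow and $\hat T$ is unchanged. Now apply Theorem 4(b). □

## 5 The Total Delay Price of Anarchy

As in [1], the bound on completion time gives a bound on total delay.

**Theorem 6.** *Under either hypothesis of Theorem 4, or after the strategy of Theorem 5, every equilibrium flow has total delay at most $2\mathrm e/(\mathrm e-1)$ times the minimum total delay in the original game.*

*Proof.* The equilibrium has total delay at most $M\cdot EQ\le M\hat T\,\mathrm e/(\mathrm e-1)$. For $\tau\le\hat T$ and any feasible $f$,

$$\tau|f|-d\cdot f\le(\tau/\hat T)\,(\hat T|f|-d\cdot f)\le M\tau/\hat T.$$

By Theorem 1, no flow over time delivers more than $M\tau/\hat T$ by time $\tau$. Every flow over time that routes $M$ units therefore has total delay at least $\int_0^{\hat T}M(1-\tau/\hat T)\,d\tau=M\hat T/2$. □

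## 6 The Time Price of Anarchy

The derivative $l_v'$ is the factor by which the stream of players has been stretched in time when it reaches $v$. A queue can grow only by stretching the stream further. We measure stretch on a logarithmic scale, so that the contributions of the edges add up.

Call $\theta\in(0,\theta^*)$ *regular* if all the functions $l_v$, $x_e$ and $y_e$ are differentiable at $\theta$. They are Lipschitz, so almost every $\theta$ is regular. At a regular $\theta$, Lemma 3 shows that $x'$ is a static flow of value $c_0$. Since $x_e=F_e^+\circ l_v=F_e^-\circ l_w$ and $F_e^\pm$ are Lipschitz, $x_e'>0$ implies $l_v'>0$ and $l_w'>0$. In particular $l_t'>0$. Put

$$\pi_v:=\ln l_v',$$

with $\pi_v:=0$ if $l_v'=0$. Note that $\pi_s=0$.

**Lemma 7.** *At a regular $\theta$, every edge $e=(v,w)$ satisfies $y_e'\le x_e'\,(\pi_w-\pi_v)$.*

*Proof.* The function $x_e-y_e=F_e^-(l_v+d_e)$ is nondecreasing, so $y_e'\le x_e'$. This settles the case $x_e'=0$.

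Suppose $x_e'>0$. Then $e$ is active at $\theta$, since otherwise it would be inactive near $\theta$ and $x_e$ would be locally constant. So the two sides of (4) touch at $\theta$, and their derivatives agree:

$$y_e'=c_e\,(l_w'-l_v'). \tag{5}$$

If $y_e(\theta)=0$, then $y_e'=0$ because $y_e\ge0$. By (5), $l_w'=l_v'$, and both sides of the claim vanish.

If $y_e(\theta)>0$, the queue operates at capacity near time $l_v(\theta)$, so $y_e'=x_e'-c_el_v'$. Comparing with (5) gives $x_e'=c_el_w'$. Since $1-1/a\le\ln a$ for $a>0$,

$$y_e'=x_e'\Big(1-\frac{l_v'}{l_w'}\Big)\le x_e'\ln\frac{l_w'}{l_v'}. \qquad\square$$

*Proof of Theorem 4(a).* Sum Lemma 7 over the edges, apply (1) to $x'$, and use $\ln a\le a/\mathrm e$:

$$\sum_e y_e'\;\le\;c_0\ln l_t'\;\le\;c_0\,l_t'/\mathrm e. \tag{6}$$

Integrating over $[0,\theta^*]$ gives $\sum_e y_e(\theta^*)\le c_0L/\mathrm e$. Now apply (1) to $\hat f$ and the labels at $\theta^*$, and use (4) with $\hat f_e\le c_e$:

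$$|\hat f|\,(L-\theta^*)=\sum_{e=(v,w)}\hat f_e\,\big(l_w(\theta^*)-l_v(\theta^*)\big)\;\le\;d\cdot\hat f+\sum_e y_e(\theta^*). \tag{7}$$

Here $|\hat f|=c_0$, and $d\cdot\hat f=c_0(\hat T-\theta^*)$ by (2). So (7) gives $L\le\hat T+L/\mathrm e$. As $EQ\le L$, the bound follows. □

This completes the proof of the upper bound for saturated networks. For case (b), we change the potential at the source.

*Proof of Theorem 4(b).* Let $\gamma=|\hat f|$, which is the total capacity leaving $s$, and let $\lambda=c_0/\gamma\ge1$. We claim that at a regular $\theta$, every edge $e=(s,w)$ satisfies

$$y_e'\le c_e(\lambda-1)+x_e'\,(\pi_w-\ln\lambda). \tag{8}$$

If $x_e'=0$, this holds because $y_e'\le0$. Otherwise (5) gives

$$y_e'-c_e(\lambda-1)=c_e(l_w'-\lambda)\le c_el_w'\ln(l_w'/\lambda).$$

If $y_e(\theta)>0$, then $c_el_w'=x_e'$, and (8) follows. If $y_e(\theta)=0$, then $l_w'=1$ and the logarithm is nonpositive. Lemma 3 gives $x_e'\le c_el_w'$, so (8) follows again.

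Sum (8) over the edges leaving $s$ and Lemma 7 over the other edges. Applying (1) with $\ln\lambda$ in place of $\pi_s$,

$$\sum_e y_e'\le c_0-\gamma+c_0\ln(l_t'/\lambda)\le c_0-\gamma+\gamma\,l_t'/\mathrm e .$$

Hence $\sum_e y_e(\theta^*)\le M-\gamma\theta^*+\gamma L/\mathrm e$. Substituting this and (2) into (7) again gives $L\le\hat T+L/\mathrm e$. □

## A A Tight Example

Tightness is known, and [1] credits it to Koch and Skutella. We verify it here so that the paper is self-contained.

Let $c_0=M=1$, fix $k\ge1$, and put $r=\mathrm e^{1/k}$. Take a path $s=v_0,v_1,\dots,v_k=t$ whose $i$th edge has capacity $r^{-i}$ and delay $0$. For $0\le i<k$, add a bypass edge $(v_i,t)$ with capacity $r^{-i}-r^{-i-1}$ and delay $\mathrm e-r^i$.

Send all the flow along the path. Flow starting at time $\theta$ reaches $v_i$ at time $r^i\theta$ if $\theta\le1$, and at time $\max\{\theta,r^i\}$ if $\theta\ge1$. In both cases the rest of the path takes at most $\mathrm e-r^i$, so no bypass is faster. This flow is therefore an equilibrium, with $EQ=\mathrm e$.

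The capacities $c$ themselves form a static flow of value $1$. Let

$$T_k:=1+d\cdot c=\mathrm e-k\,(1-\mathrm e^{-1/k}).$$

Then $T_k\ge\mathrm e-1\ge d_e$ for every edge $e$, and only edges into $t$ have positive delay. So every feasible $f$ satisfies

$$T_k|f|-d\cdot f=\sum_{e\text{ into }t}(T_k-d_e)f_e\le T_k-d\cdot c=M,$$

with equality for $f=c$. Hence $\hat T=T_k$, and $\hat f=c$ saturates every edge. As $k\to\infty$ we have $T_k\to\mathrm e-1$, so $EQ/\hat T\to\mathrm e/(\mathrm e-1)$.
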